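\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Global boundedness for an alarm-taxis system]{A short proof of global boundedness\\ for an alarm-taxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Jin, Wang and Wu on the global boundedness of classical solutions to a two-dimensional alarm-taxis system. Their chain of coupled energy estimates is replaced by one counting argument in the maximum norm. Each fivefold increase of the time-weighted maximum of a predator density uses up a fixed amount of its space-time $L^2$-norm, and the logistic damping limits the amount available per unit time. Applied to the two predators in turn, this yields the theorem. Neither Gagliardo--Nirenberg inequalities nor maximal Sobolev regularity are needed, and there is no $L^p$ bootstrap.
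\end{abstract}

\maketitle

\section{Introduction and main results}

Some organisms respond to an attack with a signal that draws in an enemy of the attacker. This is the ``burglar alarm'' hypothesis of \cite{Burkenroad}. The standard example is a dinoflagellate whose flash of light exposes a grazing copepod to fish (cf. \cite{Abrahams}). Haskell and Bell \cite{HB} modelled the mechanism by letting a secondary predator $w$ move up the gradient of the encounter rate $uv$ between a prey $u$ and a primary predator $v$. We consider the version studied by Jin, Wang and Wu \cite{JWW}:
\begin{equation}\label{sys}
\begin{cases}
u_t=d_1\Delta u+f(u,v,w),&x\in\Omega,\ t>0,\\
v_t=d_2\Delta v-\xi\nabla\cdot(v\nabla u)+g(u,v,w),&x\in\Omega,\ t>0,\\
w_t=\Delta w-\chi\nabla\cdot(w\nabla(uv))+h(u,v,w),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega,
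\end{cases}
\end{equation}
where $\nu$ is the outward normal and
\begin{equation*}
\begin{aligned}
f&=\mu_1u(1-u)-b_1uv-b_3\frac{uw}{u+w},\\
g&=\mu_2v(1-v)+uv-b_2vw,\\
h&=\mu_3w(1-w)+vw+c_3\frac{uw}{u+w}.
\end{aligned}
\end{equation*}
Here $d_1,d_2,\mu_1,\mu_2,\mu_3,b_1,b_2,\xi,\chi>0$ and $b_3,c_3\ge0$. Solutions are understood to be nonnegative, and the quotient is $0$ at $u=w=0$.

With $uw$ in place of the quotient, global boundedness was proved in one dimension in \cite{HB}. In two dimensions it was proved in \cite{LW} when the damping of $w$ is stronger than quadratic. For quadratic damping, \cite{FL} provides global classical solutions if $\xi=0$ and generalized solutions if $\xi>0$. The case $b_3=c_3=0$ with large logistic coefficients is treated in higher dimensions in \cite{ZXX}. For \eqref{sys} itself, global boundedness in two dimensions with arbitrary parameters is \cite[Theorem 1.1]{JWW}.

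The difficulty is that the drift of $w$ contains $\nabla v$, while $v$ is itself subject to taxis and is consumed by $w$. In \cite{JWW} it is resolved by twelve lemmas, which bound successively
\begin{gather*}
\|\nabla u\|_{L^2},\quad \|v\|_{L^2},\quad \|\nabla u\|_{L^4},\quad \|v\|_{L^3},\quad \|\nabla u\|_{L^\infty}+\|v\|_{L^\infty},\quad \|D^2u\|_{L^p_{x,t}},\\
\|\nabla v\|_{L^2},\quad \|w\|_{L^2},\quad \|\nabla v\|_{L^4},\quad \|w\|_{L^3},\quad \|\nabla v\|_{L^\infty},\quad \|w\|_{L^\infty}.
\end{gather*}
This takes seven testing procedures, Gagliardo--Nirenberg and trace inequalities, semigroup estimates and maximal Sobolev regularity. For the neighbouring models, \cite{LW} replaces some links by entropy estimates, and \cite[Lemma 2.4]{FL} isolates the $L^2$ step in a general form. Both still pass through second-order energy estimates, interpolation and a bootstrap.

We go directly from the space-time $L^2$ bound supplied by the logistic terms to the $L^\infty$ bound. The idea is as follows. Suppose that a predator density reaches a large height $\lambda$. The signal it follows is bounded and has a source of order $\lambda$, so the drift is at most of order $\sqrt\lambda$. Such a drift has little effect during a time $\delta/\lambda$ with $\delta$ small. The peak must therefore have been present for that long, on an area of order at least $1/\lambda$. Its contribution to the space-time integral of the squared density is at least of order $\lambda^2\cdot\lambda^{-1}\cdot\lambda^{-1}=1$, whatever $\lambda$ is. Hence only boundedly many such peaks fit into a unit of time. Lemma \ref{key} makes this precise, and we apply it first to $v$ and then to $w$. In particular, no uniform bound for $\nabla v$ is needed before $w$ is bounded.

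The ingredients of this argument have precedents. Counting concentrations against a finite scale-invariant quantity is familiar from the harmonic map flow \cite{Struwe}. Times at which a maximum doubles are used for blow-up rates in \cite{Hu}. Selecting points by a weighted maximum is a device from \cite{Schoen}; see also \cite{PQS}. That quadratic damping prevents chemotactic blow-up in the plane goes back to \cite{OTYM}. We are not aware of an earlier use of the counting argument for taxis systems.

We prove the following statement, which is \cite[Theorem 1.1]{JWW} under weaker assumptions on the data (there $u_0,v_0,w_0\in W^{2,\infty}(\Omega)$).

\begin{theorem}[Global boundedness]\label{GB}
Let $\Omega\subset\R^2$ be a smooth bounded domain, and let $u_0,v_0\in W^{1,\infty}(\Omega)$ and $w_0\in C^0(\bar\Omega)$ satisfy $u_0,v_0,w_0\gneqq0$. Then \eqref{sys} has exactly one global classical solution
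\[
(u,v,w)\in[C^0(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))]^3 .
\]
Its components are positive for $t>0$, and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{W^{1,\infty}}+\|v(\cdot,t)\|_{W^{1,\infty}}+\|w(\cdot,t)\|_{L^\infty}\big)<\infty .
\]
Moreover, $u$ is bounded by a constant independent of $\xi$ and $\chi$, and $v$ is bounded by a constant independent of $\chi$.
\end{theorem}

\begin{remark}
The bound for $v$ is also uniform when $\xi,b_1,b_3$ range over bounded sets. Bounds of this kind enter the Lyapunov stability analysis in \cite[Section 4]{JWW}, which we do not revisit.
\end{remark}

The paper is organized as follows. Section 2 collects heat kernel estimates, the local theory and two basic bounds. Section 3 contains the counting lemma and the proof of Theorem \ref{GB}. Besides the maximum principle, we quote only two linear results: the Gaussian bounds for the Neumann heat kernel and, for the smoothness of local solutions, Schauder's theorem.

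\section{Local existence and preliminaries}

Throughout, $\|\cdot\|$ is the norm of $L^\infty(\Omega)$, $z(t)$ stands for $z(\cdot,t)$, and $a_+=\max\{a,0\}$. The positive constants $C$ and $c$ may change from line to line.

Let $S(t)=e^{t\Delta}$ be the Neumann heat semigroup. Its kernel $G(x,y,t)$ is positive and symmetric, and $\int_\Omega G\,dy=1$. For every $T_0>0$ there are $C,c>0$, depending only on $\Omega$ and $T_0$, such that
\begin{equation}\label{G}
|\nabla_x^i\nabla_y^jG(x,y,t)|\le Ct^{-1-\frac{i+j}2}e^{-c|x-y|^2/t}
\quad\text{for } i,j\in\{0,1\},\ x,y\in\bar\Omega,\ 0<t\le T_0 .
\end{equation}
This is classical; see \cite[Theorem 2.2]{Mora}, and \cite[(3.2)]{MS} for the present form. (The cases $j=1$ follow from the cases $j=0$ by symmetry and the semigroup law.) For a bounded vector field $F$ we set
\[
S(t)\nabla\cdot F=-\int_\Omega\nabla_yG(\cdot,y,t)\cdot F(y)\,dy ,
\]
which has its usual meaning if $F\in C^1(\bar\Omega)$ and $F\cdot\nu=0$. Integrating \eqref{G} gives, for $0<t\le T_0$,
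\begin{align}
\|S(t)\varphi\|&\le\|\varphi\|, & \|S(t)\varphi\|&\le Ct^{-1/2}\|\varphi\|_{L^2},\label{S1}\\
\|\nabla S(t)\varphi\|&\le Ct^{-1/2}\|\varphi\|, & \|\nabla S(t)\varphi\|&\le C\|\nabla\varphi\|,\label{S2}\\
\|S(t)\nabla\cdot F\|&\le Ct^{-1/2}\|F\|, & \|\nabla S(t)\nabla\cdot F\|&\le Ct^{-1}\|F\|.\label{S3}
\end{align}
For the second estimate in \eqref{S2}, use $\int_\Omega\nabla_xG\,dy=0$ and $|\varphi(y)-\varphi(x)|\le C\|\nabla\varphi\|\,|x-y|$.

A classical solution of $z_t=d\Delta z-\nabla\cdot F+q$ with $\partial_\nu z=F\cdot\nu=0$ satisfies
\begin{equation}\label{D}
z(t)=S(d(t-s))z(s)+\int_s^tS(d(t-r))\,[q-\nabla\cdot F](r)\,dr\qquad(0<s<t).
\end{equation}
The value $s=0$ is allowed if $z$ is continuous up to $t=0$ and $F,q$ are bounded.

The second estimate in \eqref{S3} is not integrable in time. For the prey-taxis term we improve it by the classical device of freezing a coefficient.

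\begin{lemma}\label{freeze}
Let $\sigma,s\in(0,1]$ and
\[
\theta=S(d_1s)\theta_0+\int_0^sS(d_1(s-r))q(r)\,dr,\qquad\text{where }\ \|\nabla\theta_0\|+\sup_r\|q(r)\|\le M .
\]
Then, with $C=C(\Omega,d_1,d_2)$, we have $\|\nabla\theta\|\le CM$ and
\[
\|\nabla S(d_2\sigma)\nabla\cdot(\varphi\nabla\theta)\|\le CM\sigma^{-1/2}\big(\|\nabla\varphi\|+s^{-1/2}\|\varphi\|\big)
\quad\text{for all }\varphi\in W^{1,\infty}(\Omega).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{S2}. Since $G$ satisfies the Neumann condition, we have $S(t)\nabla\cdot\nabla\psi=\Delta S(t)\psi$ for every $\psi\in W^{1,\infty}(\Omega)$. Hence
\[
\nabla S(d_2\sigma)\nabla\cdot(\varphi\nabla\theta)(x)=\varphi(x)\nabla\Delta S(d_2\sigma)\theta(x)
-\int_\Omega(\varphi(y)-\varphi(x))\nabla_x\nabla_yG(x,y,d_2\sigma)\nabla\theta(y)\,dy .
\]
By \eqref{G}, the integral is bounded by $CM\sigma^{-1/2}\|\nabla\varphi\|$. Next, \eqref{S3} gives $\|\nabla\Delta S(t)\psi\|\le Ct^{-1}\|\nabla\psi\|$. Writing $S(t)=S(t/2)S(t/2)$ and using \eqref{S2}, we also get $\|\nabla\Delta S(t)\psi\|\le Ct^{-3/2}\|\psi\|$. Therefore
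\[
\|\nabla\Delta S(d_2\sigma)\theta\|\le CM\Big(\frac1{\sigma+s}+\int_0^s\frac{dr}{(\sigma+s-r)^{3/2}}\Big)\le CM\sigma^{-1/2}s^{-1/2}.\qedhere
\]
\end{proof}

Local existence follows from the usual fixed point scheme (cf. \cite{HW}). We include the proof because the quotient in $f$ and $h$ is only Lipschitz continuous and the data need not satisfy the boundary condition.

\begin{lemma}[Local existence]\label{LS}
Under the assumptions of Theorem \ref{GB}, problem \eqref{sys} has a unique classical solution on a maximal interval $[0,T_{max})$. Its components are positive for $t>0$. The function
\[
t\mapsto\|u(t)\|_{W^{1,\infty}}+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|
\]
is bounded on compact subsets of $[0,T_{max})$, and it is unbounded if $T_{max}<\infty$.
\end{lemma}

\begin{proof}
The partial derivatives of $uw/(u+w)$ lie in $[0,1]$ for $u,w>0$. Thus $f,g,h$, evaluated at $(u_+,v_+,w_+)$, are locally Lipschitz on $\R^3$.

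\textbf{Step 1: existence.} Let $R\ge\|u_0\|_{W^{1,\infty}}+\|v_0\|_{W^{1,\infty}}+\|w_0\|$ and $T\le1$. In this step $C$ may depend on $R$ but not on $T$. Let $X$ be the Banach space of continuous triples $Z=(u,v,w)$ on $\bar\Omega\times[0,T]$ with finite norm
\[
\|Z\|_X=\sup_t\big(\|u\|+\|v\|+\|w\|+T^{1/4}\|\nabla v\|\big).
\]
For $\|Z\|_X\le R+1$, define $\Phi Z=(U,V,W)$ by
\begin{align*}
U(t)&=S(d_1t)u_0+\int_0^tS(d_1(t-s))f(Z)\,ds,\\
V(t)&=S(d_2t)v_0+\int_0^tS(d_2(t-s))\big[g(Z)-\xi\nabla\cdot(v\nabla U)\big]ds,\\
W(t)&=S(t)w_0+\int_0^tS(t-s)\big[h(Z)-\chi\nabla\cdot(w\nabla(Uv))\big]ds .
\end{align*}
Lemma \ref{freeze} and \eqref{S2} give $\|\nabla U\|\le C$ and
\[
\|\nabla V(t)\|\le C+C\int_0^t(t-s)^{-1/2}\big(T^{-1/4}+s^{-1/2}\big)ds\le C .
\]
By \eqref{S1} and \eqref{S3}, the three integrals defining $\Phi Z$ are bounded by $CT$, $CT^{1/2}$ and $CT^{1/4}$. So $\|\Phi Z\|_X\le R+CT^{1/4}$. The taxis terms are multilinear, and Lemma \ref{freeze} applies to a difference $U-\tilde U$ with $\theta_0=0$ and $M=C\|Z-\tilde Z\|_X$. The same estimates therefore give $\|\Phi Z-\Phi\tilde Z\|_X\le CT^{1/4}\|Z-\tilde Z\|_X$. Hence $\Phi$ has a unique fixed point $Z$ in the ball whenever $T\le T(R)$.

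\textbf{Step 2: regularity and positivity.} Each component $z$ of $Z$ satisfies \eqref{D} with $F=zB$ and $|q|\le Cz_+$, where $B\in\{0,\xi\nabla u,\chi\nabla(uv)\}$ is bounded. By \eqref{G}--\eqref{S3}, it is H\"older continuous in $(x,t)$ away from $t=0$.

Schauder's theorem \cite[Theorem IV.5.3]{LSU} states that an equation $\psi_t=d\Delta\psi+\beta\cdot\nabla\psi+\gamma\psi+q$ with $\beta,\gamma,q\in C^{\alpha,\alpha/2}$, $0<\alpha<1$, and with zero Neumann and initial data, has a solution in $C^{2+\alpha,1+\alpha/2}$. Apply it in turn to the linear equations for $\eta u$, $\eta v$ and $\eta w$, where $\eta(t)$ is any smooth function vanishing near $t=0$. At each stage, the previous stages show that $B\cdot\nu=0$ and that $B$ and $\nabla\cdot B$ are H\"older continuous away from $t=0$. The Schauder solution equals $\eta z$, because both solve the same linear integral equation, whose bounded solutions are unique by \eqref{S3} and Gr\"onwall's inequality. Thus $Z$ is classical.

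Testing with $\min\{z,0\}$ gives $\frac{d}{dt}\int_\Omega\min\{z,0\}^2\le C\int_\Omega\min\{z,0\}^2$, so $z\ge0$. The strong maximum principle and Hopf's lemma then give $z>0$ for $t>0$.

\textbf{Step 3: uniqueness and extension.} Let $\tilde Z$ be any classical solution with the same data. By \eqref{D} and Lemma \ref{freeze}, $\nabla\tilde u$ is bounded near $t=0$. Hence $\tilde v$ is a fixed point of
\[
\psi\mapsto S(d_2t)v_0+\int_0^tS(d_2(t-s))\big[g(\tilde Z)-\xi\nabla\cdot(\psi\nabla\tilde u)\big]ds .
\]
As in Step 1, for small $T$ this map is a contraction both for $\sup_t\|\psi\|$ and for $\sup_t(\|\psi\|+T^{1/4}\|\nabla\psi\|)$. The two fixed points agree, so $\nabla\tilde v$ is bounded near $t=0$. For small $T$, therefore, $\tilde Z$ is a fixed point of $\Phi$ in the ball, and $\tilde Z=Z$ on $[0,T]$. Restarting at the last time up to which two solutions agree proves uniqueness. The extension criterion holds because $T(R)$ depends on the data only through $R$.
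\end{proof}

From now on $(u,v,w)$ is this solution. The next two bounds are also the starting point of \cite{JWW}.

\begin{lemma}\label{basic}
We have $u\le K:=\max\{1,\|u_0\|\}$. Moreover, there is $K_1>0$, independent of $\xi,\chi,b_1,b_3$, such that
\begin{equation}\label{L2}
\int_{(t-1)_+}^t\int_\Omega(v^2+w^2)\le K_1\quad\text{for all }t\in(0,T_{max}).
\end{equation}
\end{lemma}

\begin{proof}
Since $f\le\mu_1u(1-u)$, the first claim follows by comparison. The terms $vw$ cancel in $g+b_2h$, so
\[
g+b_2h\le(\mu_2+K)v-\mu_2v^2+b_2(\mu_3+c_3)w-b_2\mu_3w^2 .
\]
Hence $y=\int_\Omega(v+b_2w)$ satisfies $y'+y+c\int_\Omega(v^2+w^2)\le C$. This gives $y\le\max\{y(0),C\}$, and integration in time gives \eqref{L2}.
\end{proof}

\section{Proof of Theorem \ref{GB}}

Both predators are handled by the following lemma on a single inequality.

\begin{lemma}\label{key}
Let $d>0$, $A\ge1$ and $T\in(0,\infty]$. Let $0\le z\in C^0(\bar\Omega\times[0,T))\cap C^{2,1}(\bar\Omega\times(0,T))$ and $B\in C^{1,0}(\bar\Omega\times(0,T);\R^2)$ satisfy
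\[
z_t\le d\Delta z-\nabla\cdot(zB)+A\ \text{ in }\Omega,\qquad \partial_\nu z=B\cdot\nu=0\ \text{ on }\partial\Omega,\qquad\|z(0)\|\le A .
\]
Assume that for every $t\in(0,T)$:
\begin{itemize}
\item[(H1)] $\int_{(t-1)_+}^t\int_\Omega z^2\le A$;
\item[(H2)] if $\lambda\ge A$ and $\|z\|\le\lambda$ on $[(t-1/\lambda)_+,t]$, then $\|B(t)\|\le A\sqrt\lambda$.
\end{itemize}
Then $z$ is bounded by a constant depending only on $A$, $d$ and $\Omega$.
\end{lemma}

\begin{proof}
Fix $t^*\in(0,T)$, put $a=t^*-1$, and define
\[
N(t)=(t-a)\|z(t)\|\qquad\text{for }t\in[a_+,t^*].
\]
This function is continuous, with $N(a_+)<A$ and $N(t^*)=\|z(t^*)\|$. Suppose that $\|z(t^*)\|\ge5^nA$ for an integer $n\ge1$. It suffices to bound $n$. Let $t_k$ be the first time at which $N=5^kA$, so that $a_+<t_0<t_1<\dots<t_n\le t^*$.

Fix $k\in\{1,\dots,n\}$ and put $\lambda=\|z(t_k)\|$. Then $\lambda\ge A$ and $t_k-a\ge5/\lambda$. Since $N\le N(t_k)$ before $t_k$, we have
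\begin{equation}\label{k1}
s-a\ge\tfrac12(t_k-a)\quad\text{and}\quad\|z(s)\|\le2\lambda\qquad\text{for }s\in[(t_k-2/\lambda)_+,t_k].
\end{equation}
By (H2), $\|B(s)\|\le A\sqrt{2\lambda}$ for all positive $s\in[t_k-1/\lambda,t_k]$.

Let $\delta\in(0,1]$ and $I_k=[t_k-\delta/\lambda,t_k)$. For positive $s\in I_k$, \eqref{D}, \eqref{S3} and the positivity of $S$ give
\[
\lambda\le\|S(d(t_k-s))z(s)\|+C_1A\Big(\frac\delta\lambda\Big)^{1/2}\lambda^{3/2}+\frac{A\delta}\lambda
\le\|S(d(t_k-s))z(s)\|+\big(C_1A\sqrt\delta+\delta\big)\lambda ,
\]
with $C_1=C_1(d,\Omega)$. Choose $\delta$ so that $C_1A\sqrt\delta+\delta\le\frac12$. The two estimates in \eqref{S1} then show, with $C_2=C_2(d,\Omega)$, that
\begin{equation}\label{k2}
\frac\lambda2\le\|z(s)\|\quad\text{and}\quad\frac\lambda2\le C_2(t_k-s)^{-1/2}\|z(s)\|_{L^2}\qquad\text{for all positive }s\in I_k .
\end{equation}
By \eqref{k1} and the first inequality, every such $s$ satisfies $N(s)\ge\frac14N(t_k)>N(t_{k-1})$. Thus $t_{k-1}\notin I_k$, which means that $I_k\subset(t_{k-1},t_k)$. The second inequality now yields
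\[
\int_{t_{k-1}}^{t_k}\int_\Omega z^2\ge\frac{\lambda^2}{4C_2^2}\int_{I_k}(t_k-s)\,ds=\frac{\delta^2}{8C_2^2}.
\]
The right-hand side does not depend on $k$. Summing over $k$ and using (H1), we obtain $n\le8AC_2^2/\delta^2$.
\end{proof}

For $v$ and $w$, hypothesis (H1) is \eqref{L2}. It remains to check (H2). Below, constants never depend on $t$ or $\lambda$, and we write $t_\lambda=(t-1/\lambda)_+$.

\subsection{Boundedness of $\|v(\cdot,t)\|_{L^\infty}$}

\begin{lemma}\label{Lv}
There is $K_2>0$, independent of $\chi$, such that $\|v(t)\|+\|\nabla u(t)\|\le K_2$ for all $t\in(0,T_{max})$.
\end{lemma}

\begin{proof}
Since $uw/(u+w)\le u\le K$, we have $|f|\le C(1+v)$. Let $\lambda\ge1$ and suppose that $\|v\|\le\lambda$ on $[t_\lambda,t]$. By \eqref{D} and \eqref{S2},
\begin{equation}\label{gu}
\|\nabla u(t)\|\le\|\nabla S(d_1(t-t_\lambda))u(t_\lambda)\|+C\lambda\int_{t_\lambda}^t(t-s)^{-1/2}ds\le C\sqrt\lambda ,
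\end{equation}
because the first term is at most $C\|\nabla u_0\|$ if $t_\lambda=0$, and at most $CK\sqrt\lambda$ otherwise. This is (H2) for $z=v$ and $B=\xi\nabla u$. Also $g\le(\mu_2+K)^2/(4\mu_2)$. So Lemma \ref{key} applies, with an $A$ that is independent of $\chi$ and uniform for bounded $\xi,b_1,b_3$. Hence $v$ is bounded, and \eqref{gu} with $\lambda=1+\sup_t\|v(t)\|$ bounds $\nabla u$.
\end{proof}

\subsection{Boundedness of $\|w(\cdot,t)\|_{L^\infty}$}

\begin{lemma}\label{Lw}
There is $K_3>0$ such that $\|w(t)\|+\|\nabla v(t)\|\le K_3$ for all $t\in(0,T_{max})$.
\end{lemma}

\begin{proof}
We claim that there is $\lambda_0\ge1$ such that
\begin{equation}\label{gv}
\|\nabla v(t)\|\le C\sqrt\lambda\qquad\text{whenever }\lambda\ge\lambda_0\text{ and }\|w\|\le\lambda\text{ on }[t_\lambda,t].
\end{equation}
Fix $0<\tau<\min\{1,T_{max}\}$ and let $\lambda\ge1/\tau$. For $t\le\tau$ the claim follows from Lemma \ref{LS}. For $t>\tau$ we have $t-t_\lambda=1/\lambda$, and we set
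\[
Y=\sup_{t_\lambda<s\le t}(s-t_\lambda)^{1/2}\|\nabla v(s)\|<\infty .
\]
By Lemma \ref{Lv}, $v$, $\nabla u$ and $f$ are uniformly bounded, and $|g|\le C\lambda$ on $[t_\lambda,t]$. For $r\in(t_\lambda,t)$ we may thus apply Lemma \ref{freeze} with $\theta_0=u(t_\lambda)$, $\theta=u(r)$, $\varphi=v(r)$ and $M=C$. Together with \eqref{D} and \eqref{S2}, this gives for $s\in(t_\lambda,t]$
\begin{align*}
\|\nabla v(s)\|&\le C(s-t_\lambda)^{-1/2}+C\int_{t_\lambda}^s(s-r)^{-1/2}\Big[(Y+1)(r-t_\lambda)^{-1/2}+\lambda\Big]dr\\
&\le C(s-t_\lambda)^{-1/2}+C(Y+1)+C\sqrt\lambda .
\end{align*}
Multiplying by $(s-t_\lambda)^{1/2}\le\lambda^{-1/2}$, we find $Y\le C_3+C_3\lambda^{-1/2}Y$ for a constant $C_3$. If $\lambda\ge\lambda_0:=\max\{1/\tau,4C_3^2\}$, then $Y\le2C_3$, and the choice $s=t$ proves \eqref{gv}.

By \eqref{gv} and Lemma \ref{Lv}, (H2) holds for $z=w$ and $B=\chi(v\nabla u+u\nabla v)$ once $A$ is large. Also $h\le(\mu_3+K_2+c_3)^2/(4\mu_3)$. So $w$ is bounded by Lemma \ref{key}, and \eqref{gv} with $\lambda=\lambda_0+\sup_t\|w(t)\|$ bounds $\nabla v$.
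\end{proof}

\begin{proof}[Proof of Theorem \ref{GB}]
Lemmas \ref{basic}, \ref{Lv} and \ref{Lw} bound $\|u\|_{W^{1,\infty}}+\|v\|_{W^{1,\infty}}+\|w\|$ on $(0,T_{max})$. Hence $T_{max}=\infty$ by Lemma \ref{LS}, which also gives uniqueness and positivity. Finally, the bound $K$ for $u$ does not involve $\xi$ or $\chi$, and the bound $K_2$ for $v$ does not involve $\chi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abrahams} M.V. Abrahams and L.D. Townsend. Bioluminescence in dinoflagellates: a test of the burglar alarm hypothesis. {\it Ecology}, 74:258--260, 1993.

\bibitem{Burkenroad} M.D. Burkenroad. A possible function of bioluminescence. {\it J. Mar. Res.}, 5:161--164, 1943.

\bibitem{FL} M. Fuest and J. Lankeit. Classical and generalized solutions of an alarm-taxis model. arXiv:2402.09119, 2024.

\bibitem{HB} E.C. Haskell and J. Bell. A model of the burglar alarm hypothesis of prey alarm calls. {\it Theor. Popul. Biol.}, 141:1--13, 2021.

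\bibitem{HW} D. Horstmann and M. Winkler. Boundedness vs. blow-up in a chemotaxis system. {\it J. Differential Equations}, 215:52--107, 2005.

\bibitem{Hu} B. Hu. Remarks on the blowup estimate for solution of the heat equation with a nonlinear boundary condition. {\it Differential Integral Equations}, 9:891--901, 1996.

\bibitem{JWW} H.Y. Jin, Z.-A. Wang and L. Wu. Global solvability and stability of an alarm-taxis system. {\it SIAM J. Math. Anal.}, 55(4):2838--2876, 2023. arXiv:2305.17391.

\bibitem{LSU} O.A. Lady\v{z}enskaja, V.A. Solonnikov and N.N. Ural'ceva. {\it Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LW} S. Li and K. Wang. Global dynamics of a predator-prey model with alarm-taxis. arXiv:2306.12828, 2023.

\bibitem{MS} N. Meunier and P. Souplet. Convergence, concentration and critical mass phenomena in a model of cell motion with boundary signal production. arXiv:2303.08654, 2023.

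\bibitem{Mora} X. Mora. Semilinear parabolic problems define semiflows on $C^k$ spaces. {\it Trans. Amer. Math. Soc.}, 278:21--55, 1983.

\bibitem{OTYM} K. Osaki, T. Tsujikawa, A. Yagi and M. Mimura. Exponential attractor for a chemotaxis-growth system of equations. {\it Nonlinear Anal.}, 51:119--144, 2002.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and P. Souplet. Singularity and decay estimates in superlinear problems via Liouville-type theorems, I: Elliptic equations and systems. {\it Duke Math. J.}, 139:555--579, 2007.

\bibitem{Schoen} R. Schoen. Analytic aspects of the harmonic map problem. In {\it Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, pages 321--358. Springer, New York, 1984.

\bibitem{Struwe} M. Struwe. On the evolution of harmonic mappings of Riemannian surfaces. {\it Comment. Math. Helv.}, 60:558--581, 1985.

\bibitem{ZXX} Y. Zhang, L. Xu and Q. Xin. Global dynamics of a three-species spatial food chain model with alarm-taxis and logistic source. {\it Nonlinear Anal. Real World Appl.}, 76, 2024.

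\end{thebibliography}
\end{document}
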